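\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hyphens]{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\rank{{\mathrm{rank}}}
\def\rk{{\mathrm{rk}}}
\def\aut{{\mathrm{Aut}}}
\def\hier#1{$#1$-CLI}

\begin{document}

\title[The optimal bound for extensions of CLI groups]{On the optimal bound for the complexity of extensions of CLI groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 03E15, 22A05}
\keywords{balanced rank, CLI group, non-archimedean Polish group, group extension}

\begin{abstract}
In this article, we determine how the balanced rank $\rk$ of Allison and Panagiotopoulos behaves under group extensions. For every topological group $G$ and every closed normal subgroup $N$, we prove that
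$$\max\{\rk(N),\rk(G/N)\}\le\rk(G)\le\rk(G/N)\cdot\rk(N),$$
where the first inequality was known. We then show that there is no other constraint: every triple of nonzero ordinals obeying these inequalities comes from a split extension, which is non-archimedean Polish when the ordinals are countable.

In particular, a non-archimedean Polish extension with \hier{\alpha} kernel and \hier{\beta} quotient is \hier{(\beta+(1+\beta)\cdot\alpha)}, and this is optimal for all $\alpha,\beta<\omega_1$. This improves the bound $\beta\cdot(\omega\cdot\alpha+1)$ of Ding and Wang and answers their question. Finally, we find the optimal bounds for L-\hier{\alpha} groups, for solvable groups, and for nilpotent groups.
\end{abstract}
\maketitle

\section{Introduction}

A Polish group is called {\it CLI} when its topology is induced by a complete left-invariant metric, and {\it TSI} when its topology is induced by a two-sided invariant metric. A topological group is called {\it non-archimedean} when its open subgroups form a neighborhood basis of the identity. Every TSI Polish group is CLI, and several ordinal ranks have been introduced to measure how far a CLI group is from being TSI.

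Malicki~\cite{malicki11} ranked CLI permutation groups by means of orbit trees, and deduced that the CLI groups form a coanalytic non-Borel class. With a variant of these trees, Ding and Wang~\cite{DingW} divided the non-archimedean CLI Polish groups into the levels \hier{\alpha} and L-\hier{\alpha}, $\alpha<\omega_1$. Allison and Panagiotopoulos~\cite{AP} assigned a {\it balanced rank} $\rk(G)$ to every topological group $G$, and showed that a Polish group is CLI exactly when this rank is a countable ordinal. The two hierarchies were compared in~\cite[Theorem 1.1]{DingW2}: a non-archimedean Polish group $G$ is \hier{\alpha} iff $\rk(G)\le1+\alpha$.

The class of CLI Polish groups is closed under extensions (cf.~\cite[Theorem 2.2.11]{gaobook}). This leads to the following problem from~\cite[Section 3.1]{AP}.

\begin{problem}\label{problem AP}
Given a closed normal subgroup $N$ of a topological group $G$, bound $\rk(G)$ in terms of $\rk(N)$ and $\rk(G/N)$.
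\end{problem}

Allison and Panagiotopoulos asked whether a specific additive bound holds. Ding and Wang~\cite{DingW2} showed that it does not; one of their counterexamples is a proper \hier{3} group that is an extension of an abelian group by an abelian group. In the other direction, they proved that if $G$ is non-archimedean Polish, $N\ne G$ is \hier{\alpha} and $G/N$ is \hier{\beta}, then $G$ is \hier{\beta\cdot(\omega\cdot\alpha+1)} \cite[Theorem 1.4]{DingW2}. To our knowledge this is the best bound so far, and no explicit bound was available outside the non-archimedean case. Already for $\alpha=\beta=1$ it leaves a gap between $3$ and $\omega+1$. They asked:

\begin{problem}[{\cite[Section 6]{DingW2}}]\label{problem DW}
Is the bound $\beta\cdot(\omega\cdot\alpha+1)$ optimal?
\end{problem}

We solve both problems. All sums and products below are ordinal operations. Our first result needs neither metrizability nor open subgroups.

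\begin{theorem}\label{main upper}
For every topological group $G$ and every closed normal subgroup $N$ of $G$,
$$\rk(G)\le\rk(G/N)\cdot\rk(N).$$
\end{theorem}

The second result says that this bound is attained for all values of the two ranks, and so is every value between it and the trivial lower bound.

\begin{theorem}\label{main spectrum}
For nonzero ordinals $\mu,\nu,\kappa$, the following are equivalent:
\begin{enumerate}
\item there are a topological group $G$ and a closed normal subgroup $N$ with $\rk(N)=\mu$, $\rk(G/N)=\nu$ and $\rk(G)=\kappa$;
\item $\max\{\mu,\nu\}\le\kappa\le\nu\cdot\mu$.
\end{enumerate}
When {\rm(2)} holds, we can take for $G$ a non-archimedean semidirect product $Q\ltimes N$, which is Polish if $\kappa<\omega_1$. Moreover, we can take $N$ abelian if $\mu\le2$, and $Q$ abelian if $\nu\le2$.
\end{theorem}

The hierarchy of Ding and Wang is finer than the balanced rank, because of the levels L-\hier{\alpha}. We obtain the optimal bounds for it as well.

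\begin{theorem}\label{main CLI}
Let $\alpha,\beta<\omega_1$ and $\gamma=\beta+(1+\beta)\cdot\alpha$. If $N$ is a closed normal subgroup of a non-archimedean Polish group $G$, then $G$ belongs to the class given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $G/N$ is \hier{\beta} & $G/N$ is L-\hier{\beta}\\ \hline
$N$ is \hier{\alpha}, $\alpha$ is a limit & \hier{\gamma} & \hier{\gamma}\\
$N$ is \hier{\alpha}, $\alpha$ is not a limit & \hier{\gamma} & L-\hier{\gamma}\\
$N$ is L-\hier{\alpha} & L-\hier{\gamma} & L-\hier{\gamma}
\end{tabular}
\end{center}
Every entry is optimal: for all $\alpha,\beta$, some extension satisfying the corresponding hypotheses is proper \hier{\gamma}, respectively proper L-\hier{\gamma}.
\end{theorem}

For $\alpha,\beta\ge1$ we have
$$\gamma\le(1+\beta)\cdot(1+\alpha)\le\beta\cdot2\cdot(1+\alpha)\le\beta\cdot\omega\cdot\alpha<\beta\cdot(\omega\cdot\alpha+1).$$
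So the answer to Problem~\ref{problem DW} is negative for every such pair. For finite $\alpha,\beta$ the optimal bound is $\alpha\beta+\alpha+\beta$. In particular, the \hier{3} group of~\cite{DingW2} is as complicated as an extension of a TSI group by a TSI group can be. That group is also the case $d=2$, $c=3$ of the following phenomenon.

\begin{theorem}\label{main solvable}
Let $G$ be a topological group and $c,d\in\omega$.
\begin{enumerate}
\item If $G$ is solvable of derived length at most $d$, then $\rk(G)\le2^d$.
\item If $G$ is nilpotent of class at most $c$, then $\rk(G)\le c+1$.
\end{enumerate}
For all $c$ and $d$, these bounds are attained by non-archimedean Polish groups.
\end{theorem}

The proof of Theorem~\ref{main upper} follows a scheme from~\cite[Section 6]{DingW2}, where a whole descent in the quotient is inserted between consecutive steps in $N$. There the steps are taken along an orbit tree of $N$. We take them along the balanced rank instead, which removes the factor $\omega$, and we replace open subgroups by neighborhoods. For Theorem~\ref{main spectrum} we let the quotient act simultaneously on all layers of a transfinite wreath power, so that each of these descents is really needed. Such wreath powers go back to Hall~\cite{hall}, and the simplest instance of our construction is in essence the group $\aut(\Z[\xi])$ used in~\cite{AP}. The idea of raising the rank by letting the quotient act on a countable group appears in~\cite[Theorem 1.2]{DingW2}.

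\section{Preliminaries}

Topological groups are assumed to be Hausdorff. We write $V\subseteq_1G$ when $V$ is an open neighborhood of $1_G$, and call $V$ {\it symmetric} when $V=V^{-1}$. We do not count $0$ as a limit ordinal.

Following~\cite{AP}, for $V,U\subseteq_1G$ we put $\rk(V,U)=0$ if $U\subseteq V$. For an ordinal $\gamma>0$, we declare $\rk(V,U)\le\gamma$ if
$$\exists\,W\subseteq_1G\ \forall\,g\in U\ \left(\rk(V,gWg^{-1})<\gamma\right).$$
The value $\rk(V,U)$ is the least such ordinal, or $\infty$ if there is none. We write $\rk(V,U;G)$ when the ambient group has to be specified. The {\it balanced rank} of $G$ is
$$\rk(G)=\sup\{\rk(V,G)+1:V\subseteq_1G\}.$$
Thus the trivial group has rank $1$, and abelian groups have rank at most $2$. In Theorem~\ref{main upper}, a product with a factor $\infty$ is read as $\infty$.

\begin{proposition}[{\cite[Proposition 2.3]{AP}}]\label{basic}
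Let $U,V,U',V'\subseteq_1G$ and $g\in G$.
\begin{enumerate}
\item If $V'\subseteq V$ and $U\subseteq U'$, then $\rk(V,U)\le\rk(V',U')$.
\item $\rk(gVg^{-1},gUg^{-1})=\rk(V,U)$.
\item $\rk(V\cap V',U)\le\max\{\rk(V,U),\rk(V',U)\}$.
\end{enumerate}
\end{proposition}

We will use the monotonicity in clause (1) without comment.

\begin{proposition}[{\cite[Sections 3.1 and 3.2]{AP}}]\label{closure}
\
\begin{enumerate}
\item If $H$ is a subgroup of $G$ and $V,U\subseteq_1G$, then
$$\rk(V\cap H,U\cap H;H)\le\rk(V,U;G).$$
In particular, $\rk(H)\le\rk(G)$.
\item If $N$ is a closed normal subgroup of $G$, then $\rk(G/N)\le\rk(G)$.
\item If $G=\prod_iG_i$, then $\rk(G)=\sup_i\rk(G_i)$. For basic neighborhoods $V=\prod_iV_i$ and $U=\prod_iU_i$ of $1_G$, we have $\rk(V,U;G)=\max_i\rk(V_i,U_i;G_i)$.
\end{enumerate}
\end{proposition}

The classes \hier{\alpha} and L-\hier{\alpha} were defined by orbit trees. We only need the following facts about them, and the reader may take (1) and (2) as definitions. Clause (1) is~\cite[Theorem 1.1]{DingW2}, and the other two are from~\cite{DingW}.

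\begin{theorem}\label{dictionary}
For a non-archimedean Polish group $G$ and $\alpha<\omega_1$:
\begin{enumerate}
\item $G$ is \hier{\alpha} iff $\rk(G)\le1+\alpha$;
\item $G$ is L-\hier{\alpha} iff some open subgroup of $G$ is \hier{\alpha};
\item if $G$ is L-\hier{\alpha}, then $G$ is \hier{(\alpha+1)}.
\end{enumerate}
\end{theorem}

An \hier{\alpha} group is {\it proper} \hier{\alpha} when it fails to be L-\hier{\alpha'} for every $\alpha'<\alpha$. An L-\hier{\alpha} group is {\it proper} L-\hier{\alpha} when it fails to be \hier{\alpha}. The least $\alpha$ for which $G$ is L-\hier{\alpha} is denoted by $\rank(G)$.

Next, we consider actions. A {\it discrete $G$-space} is a nonempty discrete space $X$ with a continuous action of $G$. The stabilizer of $x\in X$ is $G_x$, and the pointwise stabilizer of $F\subseteq X$ is $G_{(F)}$. The symmetric group $S_X$ carries the topology of pointwise convergence. For an open subgroup $U$ of $G$, let
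$$r_G(x,U)=\rk(G_x,U;G).$$
Then $r_G(x,U)=0$ iff $U\cdot x=\{x\}$, and $r_G(x,U)$ is monotone in $U$. The next lemma is a form of~\cite[Lemmas 3.3 and 3.4]{DingW2}.

\begin{lemma}\label{orbit rank}
Suppose $\mathcal B$ is a neighborhood basis of $1_G$ consisting of open subgroups. Let $X$ be a discrete $G$-space, $x\in X$, $U$ an open subgroup of $G$, and $\gamma>0$.
\begin{enumerate}
\item $r_G(x,U)\le\gamma$ iff there is a $W\in\mathcal B$ with $r_G(x',W)<\gamma$ for all $x'\in U\cdot x$.
\item Suppose $U\cdot x\ne\{x\}$, and for all $\delta<\gamma$ and $W\in\mathcal B$ there is an $x'\in U\cdot x$ with $r_G(x',W)\ge\delta$. Then $r_G(x,U)\ge\gamma$.
\item If $G$ is a topological subgroup of $S_X$, then $\rk(G)=\sup_{x'\in X}(r_G(x',G)+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{basic}(2), $\rk(G_x,gWg^{-1})=r_G(g^{-1}\cdot x,W)$. Since $W$ may always be shrunk, (1) follows from the definition of $\rk$. For (2), if $r_G(x,U)=\delta<\gamma$, then $\delta>0$, and (1) applied to $\delta$ contradicts the hypothesis. Clause (3) follows from Proposition~\ref{basic}(3), because finite intersections of stabilizers form a neighborhood basis of $1_G$.
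\end{proof}

\section{Upper bound on group extensions}

Throughout this section, $N$ is a closed normal subgroup of a topological group $G$, $Q=G/N$, and $\pi:G\to Q$ is the quotient map. Recall that $\pi$ is open.

The first lemma lifts a descent from $Q$ to $G$. It shows that, at the cost of a rank computed in $Q$, we may pass from $U$ to neighborhoods that are close to $N$ and not much larger than $U$.

\begin{lemma}\label{lifting}
Let $T,P,U\subseteq_1G$ with $U$ symmetric, and let $\gamma$ be an ordinal. Suppose that $\rk(T,U')\le\gamma$ for every $U'\subseteq_1G$ with $U'\subseteq U^3\cap PN$. Then
$$\rk(T,U)\le\gamma+\rk(\pi(P),\pi(U);Q).$$
\end{lemma}

\begin{proof}
Fix $T,P,\gamma$. We may assume that $\eta=\rk(\pi(P),\pi(U);Q)$ is an ordinal, and we argue by induction on $\eta$, for all $U$ at once. If $\eta=0$, then $U\subseteq U^3\cap PN$, and the hypothesis applies to $U'=U$.

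Let $\eta>0$. There is a $W_0\subseteq_1Q$ such that $\rk(\pi(P),qW_0q^{-1};Q)<\eta$ for all $q\in\pi(U)$. Choose a symmetric $W\subseteq_1G$ with $W^3\subseteq U$ and $\pi(W)\subseteq W_0$. For $g\in U$, the set $U_g=gWg^{-1}$ is symmetric and
$$U_g^3=gW^3g^{-1}\subseteq U^3.$$
Hence the hypothesis of the lemma also holds for $U_g$. Moreover, $\pi(U_g)\subseteq\pi(g)W_0\pi(g)^{-1}$, so $\rk(\pi(P),\pi(U_g);Q)<\eta$. The induction hypothesis gives $\rk(T,U_g)<\gamma+\eta$. As $g\in U$ was arbitrary, $\rk(T,U)\le\gamma+\eta$.
\end{proof}

In the second lemma, the neighborhood $P$ absorbs the error made by replacing an element close to $N$ with an element of $N$. It has to shrink at each step of the induction. This does no harm, since $\rk(Q)$ bounds the cost of Lemma~\ref{lifting} uniformly in $P$.

\begin{lemma}\label{key}
Suppose $\nu=\rk(Q)<\infty$. Let $V,P,U\subseteq_1G$, where $P$ and $U$ are symmetric and $P\subseteq U$. If $\xi=\rk(V\cap N,U^4\cap N;N)<\infty$, then
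$$\rk(P^2VP^2,U)\le\nu\cdot\xi+\rk(\pi(P),\pi(U);Q)<\nu\cdot(\xi+1).$$
\end{lemma}

\begin{proof}
The second inequality holds because $\rk(\pi(P),\pi(U);Q)\le\rk(\pi(P),Q;Q)<\nu$. We prove the first by induction on $\xi$, for all $P$ and $U$ at once. By Lemma~\ref{lifting}, it suffices to show that
\begin{equation}\label{goal}
\rk(P^2VP^2,U')\le\nu\cdot\xi
\end{equation}
for each $U'\subseteq_1G$ with $U'\subseteq U^3\cap PN$. Fix such a $U'$. Every $g\in U'$ can be written as $g=ph$ with $p\in P$ and $h\in N$, and then
$$h=p^{-1}g\in U^4\cap N.$$

If $\xi=0$, then $U^4\cap N\subseteq V$. So $U'\subseteq PV\subseteq P^2VP^2$, which is (\ref{goal}).

Let $\xi>0$. There is an $M\subseteq_1N$ such that
$$\forall\,h\in U^4\cap N\ \left(\rk(V\cap N,hMh^{-1};N)<\xi\right).$$
Choose a symmetric $W\subseteq_1G$ with $W^4\cap N\subseteq M$. We claim that $W$ witnesses (\ref{goal}). Take $g=ph\in U'$ as above, and put $U_h=hWh^{-1}$. Then $U_h$ is symmetric and
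$$U_h^4\cap N=h(W^4\cap N)h^{-1}\subseteq hMh^{-1}.$$
Therefore $\xi'=\rk(V\cap N,U_h^4\cap N;N)<\xi$. Choose a symmetric $P_1\subseteq_1G$ with $P_1\subseteq U_h$ and $P_1^2\subseteq P$. By the induction hypothesis,
$$\rk(PVP,U_h)\le\rk(P_1^2VP_1^2,U_h)<\nu\cdot(\xi'+1)\le\nu\cdot\xi.$$
Now $gWg^{-1}=pU_hp^{-1}$ and $p(PVP)p^{-1}\subseteq P^2VP^2$. So Proposition~\ref{basic}(2) yields
$$\rk(P^2VP^2,gWg^{-1})\le\rk(PVP,U_h)<\nu\cdot\xi.$$
This proves the claim and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main upper}]
We may assume that $\mu=\rk(N)$ and $\nu=\rk(Q)$ are ordinals. Given $T\subseteq_1G$, choose a symmetric $P\subseteq_1G$ with $P^5\subseteq T$, and let $\xi=\rk(P\cap N,N;N)<\mu$. Lemma~\ref{key} with $V=P$ and $U=G$ gives
$$\rk(T,G)\le\rk(P^5,G)<\nu\cdot(\xi+1)\le\nu\cdot\mu.$$
Hence $\rk(G)\le\nu\cdot\mu$.
\end{proof}

We record two more consequences of Lemma~\ref{key}.

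\begin{corollary}\label{open subgroup}
If $\rk(N),\rk(Q)<\infty$ and $V$ is an open subgroup of $G$, then
$$\rk(V,G)\le\rk(Q)\cdot\rk(V\cap N,N;N)+\rk(\pi(V),Q;Q).$$
\end{corollary}

\begin{proof}
Apply Lemma~\ref{key} with $P=V$ and $U=G$.
\end{proof}

\begin{corollary}\label{central}
If $N$ is central in $G$, then $\rk(G)\le\rk(Q)+1$.
\end{corollary}

\begin{proof}
Assume $\nu=\rk(Q)<\infty$. Given $T\subseteq_1G$, choose symmetric $V,W\subseteq_1G$ with $V^5\subseteq T$ and $W^4\subseteq V$. Let $g\in G$ and $U=gWg^{-1}$. Since $N$ is central, $U^4\cap N=W^4\cap N\subseteq V$. Lemma~\ref{key} with $P=U\cap V$ and $\xi=0$ gives $\rk(T,U)<\nu$. Thus $W$ witnesses $\rk(T,G)\le\nu$.
\end{proof}

\section{Extensions of prescribed rank}\label{construction}

In this section, we prove Theorem~\ref{main spectrum}. To bound ranks from below, we will have to move a point out of a given finite set while keeping its rank large. The following condition makes this possible.

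\begin{definition}
Let $Q$ be a non-archimedean group. A discrete $Q$-space is {\it admissible} if every orbit of every open subgroup of $Q$ is either a singleton or infinite.
\end{definition}

For example, a discrete $Q$-space is admissible if each $Q$-orbit carries a $Q$-invariant linear order.

\begin{lemma}\label{avoid}
Let $Y$ be an admissible $Q$-space, $E\subseteq Y$ a finite set, and $P,P'$ open subgroups of $Q$. If $y\in Y$ and $\eta<r_Q(y,P)$, then there is a $y'\in(P\cdot y)\setminus E$ with $r_Q(y',P')\ge\eta$.
\end{lemma}

\begin{proof}
Since $r_Q(y,P)>0$, the orbit $P\cdot y$ is infinite. This settles the case $\eta=0$. If $\eta>0$, let $P''=P'\cap Q_{(E)}$. By Lemma~\ref{orbit rank}(1), some $y'\in P\cdot y$ satisfies $r_Q(y',P'')\ge\eta$. Then $P''$ moves $y'$, so $y'\notin E$. Also, $r_Q(y',P')\ge r_Q(y',P'')\ge\eta$.
\end{proof}

We now describe the construction. Its data are a non-archimedean group $Q$, two admissible $Q$-spaces $Y$ and $Z$, and an ordinal $\xi$.

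Let $A$ be the free abelian group with basis $Z$. The action on $Z$ extends to an action of $Q$ on $A$ by automorphisms, which makes $A$ a discrete $Q$-space. This space is admissible. Indeed, if $P$ is an open subgroup and $P\cdot a$ is finite, then the supports of the elements of $P\cdot a$ form a finite $P$-invariant subset of $Z$. So $P$ fixes that subset pointwise, and hence fixes $a$.

Let $X$ be the set of all sequences $x=(x(\zeta))_{\zeta\le\xi}$ such that $x(\xi)\in Y$, $x(\zeta)\in A$ for $\zeta<\xi$, and $x(\zeta)=0$ for all but finitely many $\zeta<\xi$. For $\zeta\le\xi$, put
$$[x]_\zeta=\{x'\in X:x'(\theta)=x(\theta)\mbox{ whenever }\zeta\le\theta\le\xi\}.$$
So $[x]_0=\{x\}$, and $[x]_\zeta$ is infinite for $\zeta>0$. We call the sets $[x]_\xi$ the {\it fibers}. Two distinct points $x,x'$ of one fiber differ in finitely many coordinates. If $\zeta$ is the largest of these, we let
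$$\Delta(x,x')=(\zeta,x(\zeta)-x'(\zeta)).$$
Let $N$ be the group of all $h\in S_X$ that map each fiber onto itself and satisfy $\Delta(h\cdot x,h\cdot x')=\Delta(x,x')$ for all distinct $x,x'$ in a common fiber. It is a closed subgroup of $S_X$.

The group $Q$ acts continuously on $X$, coordinate by coordinate. It permutes the fibers, and $\Delta(x,x')=(\zeta,a)$ implies $\Delta(q\cdot x,q\cdot x')=(\zeta,q\cdot a)$. Hence the image of $Q$ in $S_X$ normalizes $N$, and the resulting action of $Q$ on $N$ by conjugation is jointly continuous. We define
$$G=G(Q,Y,Z,\xi)=Q\ltimes N,$$
with the product topology, and regard $N$ and $Q$ as subgroups of $G$. Then $G/N\cong Q$, and $X$ is a discrete $G$-space.

If $F\subseteq X$ is finite and $P$ is an open subgroup of $Q$ contained in $Q_{(F)}$, then $P$ normalizes $N_{(F)}$, and
\begin{equation}\label{basis}
N_{(F)}P=NP\cap\bigcap_{x\in F}G_x
\end{equation}
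is an open subgroup of $G$. These subgroups form a neighborhood basis $\mathcal B$ of $1_G$, and $G\in\mathcal B$. So $G$ is non-archimedean. If $Q$ is Polish and $Y,Z,\xi$ are countable, then $G$ is Polish.

\begin{lemma}\label{transitive}
If $F\subseteq X$ and $[x]_\zeta\cap F=\emptyset$, then $[x]_\zeta\subseteq N_{(F)}\cdot x$. In particular, $N$ is transitive on each fiber.
\end{lemma}

\begin{proof}
Let $x'\in[x]_\zeta$. Define $h\in S_X$ to be the identity outside $[x]_\zeta$, and to add $x'(\theta)-x(\theta)$ to the $\theta$-th coordinate of each point of $[x]_\zeta$, for all $\theta<\zeta$. Then $h\cdot x=x'$, and $h$ fixes $F$ pointwise and preserves the fibers. Clearly $h$ preserves $\Delta(u,u')$ if $u,u'$ are both inside or both outside $[x]_\zeta$. If just one of them is inside, then $\Delta(u,u')$ is determined by the coordinates $\theta\ge\zeta$, which $h$ does not change. Hence $h\in N_{(F)}$.
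\end{proof}

\begin{lemma}\label{rank of N}
\
\begin{enumerate}
\item $r_N(x,N)\le\xi$ for all $x\in X$, and so $\rk(N)\le\xi+1$.
\item If $Y$ is a singleton and $\xi>0$, then $\rk(N_x)\le\xi$ for all $x\in X$.
\item If $\xi\le1$, then $N$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta(x',x)=(\zeta,a)$ and $h\in N_x$, then $\Delta(h\cdot x',x)=(\zeta,a)$. This determines the coordinates $\theta\ge\zeta$ of $h\cdot x'$. Thus
\begin{equation}\label{stabilizer}
\Delta(x',x)=(\zeta,a)\implies N_x\cdot x'\subseteq[x']_\zeta.
\end{equation}
We show by induction on $\zeta\le\xi$ that, for all $x\in X$ and all open subgroups $U$ of $N$,
\begin{equation}\label{class}
U\cdot x\subseteq[x]_\zeta\implies r_N(x,U)\le\zeta.
\end{equation}
This is clear for $\zeta=0$. Let $\zeta>0$ and $x'\in U\cdot x$. If $x'=x$, then $r_N(x',N_x)=0$. Otherwise $\Delta(x',x)=(\zeta',a)$ for some $\zeta'<\zeta$ and some $a$, and $r_N(x',N_x)\le\zeta'$ by (\ref{stabilizer}) and the induction hypothesis. So $r_N(x,U)\le\zeta$ by Lemma~\ref{orbit rank}(1).

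Clause (1) follows from (\ref{class}) with $U=N$, $\zeta=\xi$, and Lemma~\ref{orbit rank}(3). In (2) there is only one fiber, so (\ref{stabilizer}) and (\ref{class}) give $r_N(x',N_x)<\xi$ for all $x'\in X$. Now apply Proposition~\ref{closure}(1) and Lemma~\ref{orbit rank}(3) to $N_x$. For (3), $N$ is trivial if $\xi=0$, and it acts by translations on each fiber if $\xi=1$.
\end{proof}

For an ordinal $\nu\ge1$, we say that $Z$ is {\it $\nu$-rich} if for every open subgroup $P$ of $Q$ and every $\eta<\nu$, there is a $z\in Z$ with $r_Q(z,P)\ge\eta$. The next lemma shows that each of the $\xi$ layers then contributes $\nu$ to the rank of $G$.

\begin{lemma}\label{lower}
Suppose $Z$ is $\nu$-rich. Then for all $x\in X$,
$$r_G(x,G)\ge\nu\cdot\xi+r_Q(x(\xi),Q).$$
\end{lemma}

\begin{proof}
We prove the following claim. The lemma is the case $U=G$, $\zeta=\xi$.

{\sl Claim.} Let $U=N_{(F)}P\in\mathcal B$, $x\in X$, $\zeta\le\xi$, and let $\eta$ be an ordinal. If $[x]_\zeta\cap F=\emptyset$ and $r_Q(x(\zeta),P)\ge\eta$, then $r_G(x,U)\ge\nu\cdot\zeta+\eta$.

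We use induction on $(\zeta,\eta)$ in the lexicographic order. There is nothing to prove for $(0,0)$. For any other pair we apply Lemma~\ref{orbit rank}(2). Note that $[x]_\zeta\subseteq U\cdot x$ by Lemma~\ref{transitive}. So $U$ moves $x$ if $\zeta>0$. It also moves $x$ if $\eta>0$, because then $P$ moves $x(\zeta)$.

Let $\delta<\nu\cdot\zeta+\eta$ and $W=N_{(F')}P'\in\mathcal B$. We can write $\delta=\nu\cdot\zeta'+\eta'$, where either $\zeta'=\zeta$ and $\eta'<\eta$, or $\zeta'<\zeta$ and $\eta'<\nu$. Consider the finite set $E=\{u(\zeta'):u\in F'\}$. It is enough to find an $x'\in U\cdot x$ such that
\begin{equation}\label{move}
x'(\zeta')\notin E\quad\mbox{and}\quad r_Q(x'(\zeta'),P')\ge\eta'.
\end{equation}
Indeed, then $[x']_{\zeta'}\cap F'=\emptyset$, and the induction hypothesis gives $r_G(x',W)\ge\delta$.

Case 1: $\zeta'=\zeta$ and $\eta'<\eta$. The point $x(\zeta)$ lies in $A$ or in $Y$, and both spaces are admissible. By Lemma~\ref{avoid}, there is a $q\in P$ such that $q\cdot x(\zeta)\notin E$ and $r_Q(q\cdot x(\zeta),P')\ge\eta'$. So $x'=q\cdot x$ satisfies (\ref{move}).

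Case 2: $\zeta'<\zeta$ and $\eta'<\nu$. Since $Z$ is $\nu$-rich, there is a $z\in Z$ with $r_Q(z,P')\ge\eta'$. Choose an integer $k\ge1$ with $kz\notin E$. The element $kz\in A$ has the same stabilizer as $z$, so $r_Q(kz,P')\ge\eta'$. Let $x'$ be obtained from $x$ by changing the $\zeta'$-th coordinate to $kz$. Then $x'\in[x]_\zeta\subseteq U\cdot x$, and $x'$ satisfies (\ref{move}).
\end{proof}

To apply Lemma~\ref{lower} we need rich spaces. They are supplied by the simplest case of the same construction.

\begin{example}\label{H}
Let $Q$ be trivial, and let $Y,Z$ be singletons. Then $A=\Z$, $G=N$, and $Z$ is $1$-rich. We denote the resulting group and space by $H_\xi$ and $X_\xi$. Lemmas~\ref{rank of N} and~\ref{lower} show that
$$r_{H_\xi}(x,H_\xi)=\xi\ \mbox{ for all }x\in X_\xi,\qquad\rk(H_\xi)=\xi+1.$$
If $\xi>0$, then $H_\xi$ has an open subgroup of rank at most $\xi$. The group $H_\xi$ preserves the linear order in which $x>x'$ iff the second entry of $\Delta(x,x')$ is positive. So $X_\xi$ is admissible.
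\end{example}

\begin{example}\label{Q}
For $\nu\ge1$, let
$$Q_\nu=\prod_{(\eta,n)\in\nu\times\omega}H_\eta,\qquad Z_\nu=\bigsqcup_{(\eta,n)\in\nu\times\omega}X_\eta,$$
where each factor acts on its own summand. Then $\rk(Q_\nu)=\nu$ by Proposition~\ref{closure}(3), and $Z_\nu$ is admissible. Given an open subgroup $P$ of $Q_\nu$ and $\eta<\nu$, there is an $n$ such that $P$ contains the factor with index $(\eta,n)$. For $z$ in the corresponding summand, Proposition~\ref{closure}(1) gives $r_{Q_\nu}(z,P)\ge r_{H_\eta}(z,H_\eta)=\eta$. Hence $Z_\nu$ is $\nu$-rich. Note that $Q_\nu$ is abelian if $\nu\le2$.
\end{example}

\begin{proposition}\label{exact}
Let $\eta<\nu$ and $\xi$ be ordinals, and let $Q_\nu$ act on $X_\eta$ through the factor with index $(\eta,0)$. Then $G=G(Q_\nu,X_\eta,Z_\nu,\xi)$ satisfies
$$\rk(G)=\max\{\nu,\ \nu\cdot\xi+\eta+1\}.$$
\end{proposition}

\begin{proof}
Write $Q=Q_\nu$. By Proposition~\ref{closure}(3), $r_Q(y,Q)=\eta$ for all $y\in X_\eta$. So the inequality $\ge$ follows from Proposition~\ref{closure}(2) and Lemma~\ref{lower}.

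For the converse, let $\pi:G\to Q$ be the projection and $x\in X$. We have $G_x\cap N=N_x$. Since $N$ preserves each fiber and is transitive on it, $\pi(G_x)=Q_{x(\xi)}$. So Corollary~\ref{open subgroup} and Lemma~\ref{rank of N}(1) give $\rk(G_x,G)\le\nu\cdot\xi+\eta$. For an open subgroup $P$ of $Q$, the same corollary gives $\rk(NP,G)\le\rk(P,Q;Q)<\nu$. By (\ref{basis}) and Proposition~\ref{basic}(3), $\rk(V,G)<\max\{\nu,\nu\cdot\xi+\eta+1\}$ for every $V\in\mathcal B$, and hence for every $V\subseteq_1G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main spectrum}]
(1)$\Rightarrow$(2) follows from Proposition~\ref{closure} and Theorem~\ref{main upper}.

(2)$\Rightarrow$(1). Each $\gamma<\kappa$ is less than $\nu\cdot\mu$, so $\gamma=\nu\cdot\xi+\eta$ for some $\xi<\mu$ and $\eta<\nu$. Let $G^{(\gamma)}=Q_\nu\ltimes N^{(\gamma)}$ be the group in Proposition~\ref{exact} for these $\xi$ and $\eta$. Then
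$$\rk(N^{(\gamma)})\le\xi+1\le\mu,\qquad\rk(G^{(\gamma)})=\max\{\nu,\gamma+1\}.$$
Now put
$$G=Q_\mu\times\prod_{\gamma<\kappa}G^{(\gamma)},\qquad N=Q_\mu\times\prod_{\gamma<\kappa}N^{(\gamma)},\qquad Q=\prod_{\gamma<\kappa}Q_\nu.$$
Then $G=Q\ltimes N$ is non-archimedean. By Proposition~\ref{closure}(3), $\rk(N)=\mu$, $\rk(Q)=\nu$, and $\rk(G)=\max\{\mu,\nu,\kappa\}=\kappa$. If $\kappa<\omega_1$, then all the ordinals and spaces used are countable, so $G$ is Polish. The assertions about abelian groups follow from Lemma~\ref{rank of N}(3) and Example~\ref{Q}.
\end{proof}

\section{\hier{\alpha} and L-\hier{\alpha} groups}

In this section, we fix $\alpha,\beta<\omega_1$ and put $\mu=1+\alpha$, $\nu=1+\beta$, and $\gamma=\beta+(1+\beta)\cdot\alpha$. Then
$$1+\gamma=\nu+\nu\cdot\alpha=\nu\cdot\mu.$$
We pass between the two hierarchies by Theorem~\ref{dictionary}.

\begin{proposition}\label{CLI upper}
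Let $N$ be a closed normal subgroup of a non-archimedean Polish group $G$.
\begin{enumerate}
\item If $N$ is \hier{\alpha} and $G/N$ is \hier{\beta}, then $G$ is \hier{\gamma}.
\item If $N$ is L-\hier{\alpha} and $G/N$ is L-\hier{\beta}, then $G$ is L-\hier{\gamma}.
\item If $\alpha$ is a limit, $N$ is \hier{\alpha} and $G/N$ is L-\hier{\beta}, then $G$ is \hier{\gamma}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem~\ref{main upper}, $\rk(G)\le\nu\cdot\mu=1+\gamma$.

(2) There are open subgroups $N'$ of $N$ and $Q'$ of $G/N$ with $\rk(N')\le\mu$ and $\rk(Q')\le\nu$. Let $\pi$ be the quotient map, and choose an open subgroup $G'$ of $G$ with $G'\cap N\subseteq N'$ and $\pi(G')\subseteq Q'$. The restriction of $\pi$ to $G'$ is open, so $G'/(G'\cap N)$ is topologically isomorphic to $\pi(G')$. By Proposition~\ref{closure}(1) and Theorem~\ref{main upper}, $\rk(G')\le\nu\cdot\mu$.

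(3) Here $\rk(G/N)\le\nu+1\le\nu\cdot2$. Since $\mu$ is a limit, $2\cdot\mu=\mu$. So Theorem~\ref{main upper} gives $\rk(G)\le\nu\cdot2\cdot\mu=\nu\cdot\mu$.
\end{proof}

\begin{proposition}\label{CLI lower}
In each of the following cases, there are a non-archimedean Polish group $G$ and a closed normal subgroup $N$ with the stated properties:
\begin{enumerate}
\item $N$ is \hier{\alpha}, $G/N$ is \hier{\beta}, and $G$ is proper \hier{\gamma};
\item $N$ is L-\hier{\alpha}, $G/N$ is \hier{\beta}, and $G$ is proper L-\hier{\gamma};
\item (for $\alpha$ not a limit) $N$ is \hier{\alpha}, $G/N$ is L-\hier{\beta}, and $G$ is proper L-\hier{\gamma}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $G'$ and $N'$ be given by Theorem~\ref{main spectrum} for $\kappa=\nu\cdot\mu$, and put $G=(G')^\omega$ and $N=(N')^\omega$. The three ranks are unchanged, by Proposition~\ref{closure}(3). Every open subgroup of $G$ contains a copy of $G'$, so it has rank $1+\gamma$. Hence $G$ is proper \hier{\gamma}.

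In the other two cases $G$ will be L-\hier{\gamma} by Proposition~\ref{CLI upper}(2), so we only need to ensure that $\rk(G)>\nu\cdot\mu$.

(2) Let $G=G(Q_\nu,Y,Z_\nu,\mu)$, where $Y$ is a singleton. By Lemma~\ref{rank of N}(2), $N$ has an open subgroup of rank at most $\mu$, so $N$ is L-\hier{\alpha}. The quotient $Q_\nu$ is \hier{\beta}. By Lemma~\ref{lower}, $r_G(x,G)\ge\nu\cdot\mu$ for $x\in X$.

(3) Since $\alpha$ is not a limit, $\mu=\xi+1$ for some $\xi$. Let $Q=Q_\nu\times H_\nu$ act on $Z_\nu$ through the first factor and on $X_\nu$ through the second. By Example~\ref{H}, $Q$ has an open subgroup of rank $\nu$, so $Q$ is L-\hier{\beta}. Both spaces are admissible, and $Z_\nu$ is $\nu$-rich for $Q$ by the argument in Example~\ref{Q}. Let $G=G(Q,X_\nu,Z_\nu,\xi)$. Then $\rk(N)\le\mu$ by Lemma~\ref{rank of N}(1). As $r_Q(y,Q)=\nu$ for all $y\in X_\nu$, Lemma~\ref{lower} gives $r_G(x,G)\ge\nu\cdot\xi+\nu=\nu\cdot\mu$ for $x\in X$.
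\end{proof}

\begin{proof}[Proof of Theorem~\ref{main CLI}]
An \hier{\alpha} group is L-\hier{\alpha}, and likewise for $\beta$. So Proposition~\ref{CLI upper} yields all entries of the table. The three entries \hier{\gamma} are optimal by Proposition~\ref{CLI lower}(1), the last row by Proposition~\ref{CLI lower}(2), and the remaining entry by Proposition~\ref{CLI lower}(3).
\end{proof}

The inequality $\rank(G)\le\rank(N)+\rank(G/N)$ was refuted in~\cite{DingW2}. Propositions~\ref{CLI upper}(2) and~\ref{CLI lower}(1) give its correct replacement.

\begin{corollary}
If $N$ is a closed normal subgroup of a non-archimedean CLI Polish group $G$, then
$$1+\rank(G)\le(1+\rank(G/N))\cdot(1+\rank(N)).$$
For all $\alpha,\beta<\omega_1$, equality holds for some $G$ and $N$ with $\rank(N)=\alpha$ and $\rank(G/N)=\beta$.
\end{corollary}

\begin{proof}
The inequality is Proposition~\ref{CLI upper}(2). In the proof of Proposition~\ref{CLI lower}(1), each of $N$, $G/N$ and $G$ is an infinite power. So their open subgroups all have balanced rank $\mu$, $\nu$ and $\nu\cdot\mu$, respectively.
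\end{proof}

\section{Proof of Theorem~\ref{main solvable}}

We first prove the upper bounds, by induction on $d$ and on $c$. For $d=0$ or $c=0$ the group is trivial and has rank $1$.

Suppose $G$ has derived length at most $d\ge1$, and let $N$ be the closure of the $(d-1)$-th derived subgroup. Then $N$ is abelian and normal, and $G/N$ has derived length at most $d-1$. By Theorem~\ref{main upper}, $\rk(G)\le2^{d-1}\cdot2=2^d$. If $G$ is nilpotent of class at most $c\ge1$, then its quotient by the center has class at most $c-1$, and Corollary~\ref{central} gives $\rk(G)\le c+1$.

To show optimality, we use a variant, in arbitrary size, of the group of $4\times4$ matrices in~\cite[Section 7]{DingW2}. Let $M$ be a vector space of countably infinite dimension over the field with two elements. For $c\in\omega$, let $T_c$ be the group of lower unitriangular matrices $g=(g_{ij})_{i,j\le c}$ whose entries are linear maps $M\to M$. It acts faithfully on $M^{c+1}$ by
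$$(g\cdot x)_i=x_i+\sum_{j<i}g_{ij}(x_j).$$
In this way $T_c$ is a closed subgroup of $S_{M^{c+1}}$, hence a non-archimedean Polish group. For a finite subspace $E$ of $M$, the pointwise stabilizer of $E^{c+1}$ is
$$U_E=\{g\in T_c:g_{ij}\mbox{ vanishes on }E\mbox{ whenever }j<i\}.$$
These subgroups form a neighborhood basis of the identity, and $U_{\{0\}}=T_c$.

\begin{lemma}\label{triangular}
If $x\in M^{c+1}$, $i\le c$ and $x_i\notin E$, then $r_{T_c}(x,U_E)\ge c-i$. Consequently, $\rk(T_c)\ge c+1$.
\end{lemma}

\begin{proof}
We use downward induction on $i$, the case $i=c$ being trivial. Let $i<c$. For each $m\in M$, there is a linear map $f:M\to M$ that vanishes on $E$ and sends $x_i$ to $m$. The elementary matrix with entry $f$ in position $(i+1,i)$ belongs to $U_E$, and it adds $m$ to $x_{i+1}$. Hence $U_E$ moves $x$, and for each finite subspace $E'$ there is an $x'\in U_E\cdot x$ with $x'_{i+1}\notin E'$. By the induction hypothesis, $r_{T_c}(x',U_{E'})\ge c-i-1$. So $r_{T_c}(x,U_E)\ge c-i$ by Lemma~\ref{orbit rank}(2). For the last assertion, take $E=\{0\}$, $i=0$ and $x_0\ne0$.
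\end{proof}

Finally, for $k\ge1$ let $\Gamma_k$ consist of those $g\in T_c$ with $g_{ij}=0$ whenever $0<i-j<k$. As for unitriangular matrices over any ring, $\Gamma_1=T_c$, $[\Gamma_k,\Gamma_l]\subseteq\Gamma_{k+l}$, and $\Gamma_k$ is trivial for $k>c$. So $T_c$ is nilpotent of class at most $c$, and its $d$-th derived subgroup is contained in $\Gamma_{2^d}$. By Lemma~\ref{triangular}, $T_c$ attains the bound in (2). The group $T_{2^d-1}$ has derived length at most $d$ and rank at least $2^d$, so it attains the bound in (1). This completes the proof of Theorem~\ref{main solvable}.

\end{document}
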